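\documentclass[letterpaper,leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\aav}[1]{\big\langle\!\big\langle#1\big\rangle\!\big\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1.}\ }
\def\p{\partial}
\def\ls{\lesssim}
\def\ud{\mathrm{d}}
\def\ue{\mathrm{e}}
\def\id{\mathbf{1}}
\def\nt{\nabla_{\iota}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cO{\mathcal{O}}
\def\sa{\mathsf{a}}

\begin{document}

\title{Steady Ghost Effect: Sharp Smallness Condition on the Wall Temperature}
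\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the continuum limit, a steady hard-sphere gas in a container with wall temperature $T_w$ is described by the ghost-effect equations with the thermal creep boundary condition. Esposito, Guo, Marra and Wu solved these equations, and built the corresponding Hilbert expansion, when $T_w-1$ is small in $W^{4,\infty}$. We prove that it is enough to assume
\[
\abs{T_w-1}_{C^{\alpha}}\ll1\quad\text{for some }\alpha>\tfrac13 ,
\]
so that $\nabla T_w$ may be arbitrarily large. The exponent is optimal provided that the creep coefficient is positive and the Prandtl number is at least $\frac13$, as their tabulated values are. In that case every nondegenerate steady incompressible Navier-Stokes flow driven by a sliding wall is a limit of ghost-effect flows with a wall at rest and $T_w\to1$ in $C^{1/3}$. As a consequence, both the estimate and the uniqueness fail for $\alpha\le\frac13$.
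\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the temperature of a slightly rarefied gas varies by an amount independent of the Knudsen number $\varepsilon$, thermal stresses and thermal creep produce a flow $\varepsilon u_1$. This flow vanishes as $\varepsilon\to0$, but $u_1$ remains in the equation for the limiting temperature. The limiting system goes back to Kogan, Galkin and Fridlender \cite{KGF} and to Sone, who named the phenomenon the ghost effect. We refer to \cite{Sone,Rogozin} for the physics and for numerical studies.

The time-dependent system was studied in \cite{LST,HT}. For the steady problem in a bounded domain, Esposito, Guo, Marra and Wu \cite[Theorem 1.1]{EGMW} constructed a solution, unique among small ones, together with the first terms of the Hilbert expansion. Their hypothesis is that $\abs{\nabla T_w}_{W^{3,\infty}}$ is small. Under the same hypothesis they estimated the remainder in \cite{EGMW2}. Huang, Wang and Wang \cite{HWW} treated the analogous system without thermal stress for small $\abs{\nabla T_w}_{H^4}$. These results require smallness of at least four derivatives of $T_w$.

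In this paper we find, on the H\"older scale, exactly how much smallness is needed. Scaling suggests that a small oscillation of $T_w$ should suffice. This turns out to be false, for the following reason. A wall temperature of amplitude $A$ and wavelength $\ell$ drives eddies of speed $A/\ell$ in a layer of width $\ell$. Their interaction is felt in the bulk as a slip velocity. The quadratic contribution $A^2/\ell$ to this slip cancels, and the cubic contribution $A^3/\ell$ does not. The threshold is therefore $A\sim\ell^{1/3}$.

Several ideas below come from other problems. Estimating the first nonlinear iterate separately is familiar from \cite{CG}. The use of a transfer from high to low frequencies to disprove an estimate follows \cite{BP}, and \cite{Tsurumi} in the steady case. The successive addition of oscillations on separated scales is in the spirit of \cite{Nash}. In Section \ref{sec:sharp} we adapt the degree argument of Velte \cite{Velte} and Yudovich \cite{Yudovich} for rotating flows.

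\subsection{Formulation of the Problem}

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary and outward normal $n$, and let $P>0$. The ghost-effect equations, in the form of \cite{EGMW}, are
\begin{align}\label{ghost}
\left\{\begin{array}{l}
\rho T=P,\qquad \nabla\cdot(\rho u_1)=0,\qquad
\nabla\cdot\Big(\kappa\dfrac{\nabla T}{2T^2}\Big)=5P\,\nabla\cdot u_1,\\[8pt]
\rho\,u_1\cdot\nabla u_1+\nabla\mathfrak p=\nabla\cdot\big(\tau^{(1)}-\tau^{(2)}\big),\\[4pt]
T=T_w,\quad u_1=\beta_0\nt T_w\quad\text{on }\p\Omega .
\end{array}\right.
\end{align}
Here $\nt$ is the tangential gradient, $K_1$ and $K_2$ are constants, and
\begin{align*}
\tau^{(1)}&=\lambda\Big(\nabla u_1+(\nabla u_1)^t-\tfrac23(\nabla\cdot u_1)\id\Big),\\
\tau^{(2)}&=\frac{\lambda^2}{P}\Big(K_1\big(\nabla^2T-\tfrac13\Delta T\,\id\big)+\frac{K_2}{T}\big(\nabla T\otimes\nabla T-\tfrac13\abs{\nabla T}^2\id\big)\Big).
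\end{align*}
The linearized hard-sphere collision operator scales like $\rho T^{1/2}$. Rescaling the molecular velocity in the definitions of the coefficients therefore gives
\begin{align}\label{coeff}
\kappa=10k_0T^{\frac52},\qquad \lambda=\sigma k_0T^{\frac12},\qquad \beta_0=\beta k_0P^{-1}T_w^{\frac12},
\end{align}
with constants $k_0>0$, $\sigma>0$ (the Prandtl number) and $\beta\in\mathbb R$.

By a \emph{solution} of \eqref{ghost} we mean one with $T>0$ in $\overline\Omega$, $\int_\Omega\mathfrak p=0$, and $(u_1,\mathfrak p,T)\in W^{3,s}\times W^{2,s}\times W^{4,s}$ for all $s<\infty$.

\subsection{Notation and Convention}

Norms on $\Omega$ are written $\nm{\cdot}$ and norms on $\p\Omega$ are written $\abs{\cdot}$. We fix $d\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to the distance to $\p\Omega$ in a collar of the boundary. We put $N=\nabla d$, and we fix a cutoff $\chi_0$ supported in the collar and equal to $1$ near $\p\Omega$. For $0\le a<1$ we measure a solution by
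\[
\cR_a(u_1,T):=\sup_\Omega d^{\,a}\big(\abs{u_1}+\abs{\nabla T}\big).
\]
The space $L^\infty_{\varrho,\vartheta}$ carries the weight $\av{v}^{\vartheta}\exp\big(\varrho\abs v^2/(2\max T_w)\big)$ in the molecular velocity $v$, where $0\le\varrho<\frac12$ and $\vartheta\ge0$. Unless stated otherwise, $C$ and the constants in $\ls$ depend only on $\Omega$, $P$, the constants of the model and the exponents involved.

\subsection{Main Theorems}

\begin{theorem}\label{thm:main}
Let $\frac13<\alpha<\frac12$. There is $\delta_0>0$ such that the following holds for every $T_w\in W^{4,\infty}(\p\Omega)$ with
\begin{align}\label{small}
\delta:=\abs{T_w-1}_{C^\alpha}\le\delta_0 .
\end{align}
\begin{enumerate}
\item[(a)] Problem \eqref{ghost} has a solution with
\begin{align}\label{pointwise}
\abs{u_1}+\abs{\nabla T}\ls\delta\,d^{\,\alpha-1}.
\end{align}
For every integer $k\ge4$ and every $s\in[2,\infty)$, this solution satisfies
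\begin{align}\label{tame}
\nm{u_1}_{W^{k-1,s}}+\nm{\mathfrak p}_{W^{k-2,s}}+\nm{T-1}_{W^{k,s}}\ls\abs{T_w-1}_{W^{k-\frac1s,s}} .
\end{align}
\item[(b)] For every $a<1$ and $M<\infty$ there is $\delta_1(a,M)>0$ such that, if $\delta\le\delta_1$, no other solution has $\cR_a\le M$.
\item[(c)] Put $M_k=\abs{T_w-1}_{W^{k,\infty}}$. The terms $f_1,f_2,f_1^B$ of the Hilbert expansion, given in \eqref{terms}, can be constructed so that, for some $K_0>0$, for $i=1,2$ and $0\le r\le2$,
\begin{align*}
\sum_{j=1}^2\Big(\nm{f_j}_{W^{4-j,s}L^\infty_{\varrho,\vartheta}}+\abs{f_j}_{W^{4-j-\frac1s,s}L^\infty_{\varrho,\vartheta}}\Big)
+\nm{\ue^{K_0\eta}\p_{\iota_i}^rf_1^B}_{L^\infty_{\varrho,\vartheta}}\le C(M_4)M_4 ,
\end{align*}
where $C(\cdot)$ is nondecreasing. For $r=3$ the same holds with $M_5$ in place of $M_4$.
\end{enumerate}
\end{theorem}

For example, $T_w=1+c\,\ell^{\alpha}\sin(x_1/\ell)$ is allowed for a fixed small $c$ and all $\ell\in(0,1)$. Smallness in $C^\alpha$ with $\alpha\ge\frac12$ is covered by embedding. When $M_4$ is small, \eqref{tame} with $k=4$ is the estimate of \cite{EGMW}.

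For the converse results we assume
\begin{align}\label{sign}
\beta>0,\qquad \sigma\ge\tfrac13 .
\end{align}
The first condition says that the gas creeps from cold to hot. The numerically computed hard-sphere values are $\beta\approx0.67$ and $\sigma\approx0.66$. (In the notation of \cite[Section 3]{Rogozin}, these are $-2K_1/\gamma_2$ and $\gamma_1/\gamma_2$.) Given a smooth tangential field $U$ on $\p\Omega$, consider
\begin{align}\label{NS}
P\,\bar u\cdot\nabla\bar u+\nabla\bar p=\sigma k_0\Delta\bar u,\qquad\nabla\cdot\bar u=0,\qquad\bar u|_{\p\Omega}=U .
\end{align}
We call $\bar u$ \emph{nondegenerate} if the linearization of \eqref{NS} at $\bar u$, with zero boundary values, has only the trivial solution.

\begin{theorem}\label{thm:limit}
Assume \eqref{sign}. For every smooth tangential $U$ there are a solution $\bar u$ of \eqref{NS}, smooth wall temperatures $T_w^j$, and corresponding smooth solutions of \eqref{ghost}, such that
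\[
\abs{T_w^j-1}_{C^{1/3}}\to0,\qquad \cR_{3/4}\big(u_1^j-\bar u,T^j\big)\to0 .
\]
Any nondegenerate solution of \eqref{NS} can be prescribed as $\bar u$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Assume \eqref{sign}.
\begin{enumerate}
\item[(a)] For every $\Omega$ and every $a<1$, there are smooth $T_w^j\to1$ in $C^{1/3}$ for which \eqref{ghost} is solvable and the infimum of $\cR_a$ over all its solutions tends to infinity.
\item[(b)] If $\Omega$ is a solid torus with radii $1$ and $R$, and $R$ is large, there are smooth $T_w^j\to1$ in $C^{1/3}$ for which \eqref{ghost} has two distinct smooth solutions, with $\cR_{3/4}$ bounded independently of $j$.
\end{enumerate}
\end{theorem}

Thus, under \eqref{sign}, parts (a) and (b) of Theorem \ref{thm:main} both fail for every $\alpha\in(0,\frac13]$.

\begin{remark}
We do not prove existence for arbitrary $T_w$, or uniqueness with no bound on $\cR_a$. Nor do we revisit the remainder estimate of \cite{EGMW2}. The case $r=3$ in (c) is stated in \cite{EGMW} for $T_w\in W^{4,\infty}$. It uses $\p_nT\in W^{3,\infty}(\p\Omega)$, which does not follow from $T\in W^{4,s}$, and this is why we include $M_5$.
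\end{remark}

\section{Reformulation and Linear Estimates}

\subsection{Semilinear Form}

Set
\[
w:=\frac{P}{k_0}T^{\frac12}u_1,\qquad\theta:=\frac{T^2-1}{2},\qquad\theta_w:=\frac{T_w^2-1}2,\qquad\gamma:=\sigma(K_1-K_2).
\]
Write $W=(w,\theta)$ and $DW=(w,\nabla\theta)$. Define the quadratic map
\begin{align}\label{Q}
\cQ(DW):=\Big(\tfrac1\sigma w\otimes w+\tfrac12\big(w\otimes\nabla\theta+\nabla\theta\otimes w\big)-\gamma\nabla\theta\otimes\nabla\theta,\ \ \tfrac32w\cdot\nabla\theta,\ \ w\cdot\nabla\theta+\tfrac12\abs{\nabla\theta}^2\Big),
\end{align}
and let $\cQ(\cdot,\cdot)$ be the associated symmetric bilinear map.

\begin{lemma}\label{lem:form}
Problem \eqref{ghost} is equivalent to
\begin{align}\label{semi}
\Delta w-\nabla q=\nabla\cdot F,\quad\nabla\cdot w=g,\quad\Delta\theta=h,\qquad(F,g,h)=\frac{\cQ(DW)}{1+2\theta},
\end{align}
with $\theta=\theta_w$ and $w=\beta\nt\theta_w$ on $\p\Omega$. Up to an additive constant, $\mathfrak p$ is a linear combination of $q$, $g$ and $h$.
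\end{lemma}

\begin{proof}
Let $u=Pu_1/k_0$. The continuity equation reads $\nabla\cdot(T^{-3/2}w)=0$, which is $\nabla\cdot w=g$. The heat equation then reads $\nabla\cdot(T^{-1/2}\nabla\theta)=\nabla\cdot u=T^{-5/2}w\cdot\nabla\theta$, which is $\Delta\theta=h$.

Next, $T\nabla^2T=\nabla^2\theta-\nabla T\otimes\nabla T$, and $\nabla\cdot\nabla^2\theta$ is a gradient. As in \cite{KGF,Sone}, we move all gradients into the pressure and obtain
\[
\nabla\cdot(T^{-1}u\otimes u)+\nabla\tilde p=\sigma\nabla\cdot\Big(T^{\frac12}\big(\nabla u+(\nabla u)^t\big)+\gamma\nabla T\otimes\nabla T\Big).
\]
Here $\tilde p-Pk_0^{-2}\mathfrak p$ is a combination of $T^{1/2}\nabla\cdot u=\frac23g$, $\Delta\theta=h$ and $\abs{\nabla T}^2=2h-\frac43g$. Finally,
\[
T^{\frac12}\big(\nabla u+(\nabla u)^t\big)=\nabla w+(\nabla w)^t-\tfrac12T^{-2}(w\otimes\nabla\theta+\nabla\theta\otimes w),
\]
which gives the first equation of \eqref{semi} with $q=\tilde p/\sigma-g$.
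\end{proof}

\subsection{Linear Problem}

For $H=(F,g,h,\mathfrak f)$ and a tangential field $V$, consider
\begin{align}\label{linear}
\Delta w-\nabla q=\nabla\cdot F+\mathfrak f,\quad\nabla\cdot w=g-\bar g,\quad\Delta\theta=h,\qquad(w,\theta)|_{\p\Omega}=(V,\theta_w),
\end{align}
where $\bar g$ is the mean of $g$. We write the solution as $W=\cE[\theta_w,V]+\cS[H]$, separating the boundary data from the sources. We omit $\mathfrak f$ when it is zero. We use the standard $W^{k,s}$ estimates for \eqref{linear}; see \cite[Section IV.6]{Galdi}.

We also need the Green functions. For $x\in\Omega$ and $i\in\{1,2,3\}$, let
\[
\Delta\varphi-\nabla\pi=\delta_xe_i,\quad\nabla\cdot\varphi=0,\quad\varphi|_{\p\Omega}=0,\quad\int_\Omega\pi=0 .
\]
Let $\zeta=\p_{x_i}G(x,\cdot)$, where $G$ is the Dirichlet Green function of $\Delta$. Then $\zeta|_{\p\Omega}=0$, and for $\theta_w=0$
\begin{align}\label{rep}
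w_i(x)=\int_\Omega\big(-F:\nabla\varphi+g\pi+\mathfrak f\cdot\varphi\big)+\int_{\p\Omega}V\cdot\p_n\varphi,\qquad\p_i\theta(x)=\int_\Omega h\zeta .
\end{align}
In a smooth bounded domain it is classical that $\abs{\varphi(y)}\ls\abs{x-y}^{-1}$, and that each component $K$ of $(\nabla\varphi,\pi,\zeta)$ satisfies
\begin{align}\label{kernel}
\abs{K(y)}\ls\abs{x-y}^{-2},\qquad\abs{\nabla K(y)}\ls\abs{x-y}^{-3};
\end{align}
see \cite{Solonnikov}, and also \cite[Section IV.8]{Galdi} and \cite{GW}. It follows that
\begin{align}\label{vanish}
\abs{\varphi(y)}\ls d(y)\abs{x-y}^{-2},\qquad\abs{K(y)}\ls d(y)\abs{x-y}^{-3}\ \ \text{if $K$ satisfies \eqref{kernel} and }K|_{\p\Omega}=0 .
\end{align}
Indeed, if $\operatorname{dist}(y,\p\Omega)\le\frac12\abs{x-y}$ we integrate from the nearest boundary point, and otherwise there is nothing to prove.

For $0<b<1$ we have $\int_{\Omega\cap B_r(x)}d^{-b}\ls r^{3-b}$. Summing over dyadic annuli gives
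\begin{align}\label{integrals}
\int_\Omega\frac{d(y)^{-b}}{\abs{x-y}^2}\,\ud y\ls1,\qquad\int_{\Omega\setminus B_r(x)}\frac{d(y)^{-b}}{\abs{x-y}^3}\,\ud y\ls r^{-b}.
\end{align}
For $0\le a<1$, let $E_a$ be the Banach space of pairs $W$ with $DW\in C(\Omega)$, $\theta\in C(\overline\Omega)$ and $\nm W_a<\infty$, where
\[
\nm W_a:=\sup\abs\theta+\sup d^{\,a}\abs{DW},\qquad[H]_b:=\sup d^{\,b}\big(\abs F+\abs g+\abs h+d\abs{\mathfrak f}\big).
\]
Let $E_a^0$ be the subspace on which $\theta|_{\p\Omega}=0$.

\begin{lemma}\label{lem:linear}
Let $0<b<1$. Then $\nm{\cS[H]}_0\ls[H]_b$, and $\cS$ maps $\{[H]_b\le1\}$ to a precompact subset of $C(\overline\Omega)\times C^1(\overline\Omega)$. Moreover, $\nm{\cE[0,V]}_a\ls\abs V_{L^\infty}$ for $0<a<1$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{rep}--\eqref{integrals}. For $b<b'<1$ it gives $\nm{\cS[H1_{\{d<r\}}]}_0\ls r^{b'-b}[H]_b$. The rest of $H$ is bounded, so its image is bounded in $W^{1,4}\times W^{2,4}$. This proves precompactness. The last bound follows from $\int_{\p\Omega}\abs{x-y}^{-2}\ls1+\abs{\log d(x)}$.
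\end{proof}

Fix $c\in C_c^\infty(\mathbb R)$ with $c(\theta)=(1+2\theta)^{-1}$ for $\abs\theta\le\frac13$. From now on all wall temperatures satisfy $\theta_w\in W^{4,\infty}$ and $\abs{\theta_w}<\frac14$. It will be useful to allow an additional smooth tangential slip $U$. Define
\begin{align}\label{Phi}
\cN(W):=c(\theta)\cQ(DW),\qquad\Phi_{\theta_w,U}(W):=W-\cE[\theta_w,\beta\nt\theta_w+U]-\cS[\cN(W)].
\end{align}

\begin{lemma}\label{lem:zeros}
Let $a<\frac12$. The zeros of $\Phi_{\theta_w,U}$ in $E_a$ are exactly the solutions of \eqref{semi} with $\theta=\theta_w$ and $w=\beta\nt\theta_w+U$ on $\p\Omega$. They satisfy $\abs\theta\le\max\abs{\theta_w}$. They lie in $W^{k-1,s}\times W^{k,s}$ whenever $\theta_w\in W^{k-1/s,s}$, $k\ge4$, $s\ge2$.
\end{lemma}

\begin{proof}
At a zero we have $[\cN(W)]_{2a}<\infty$, so $DW$ is bounded by Lemma \ref{lem:linear}. Each application of the $W^{k,s}$ estimates then gains one derivative. The equation $\Delta\theta=c(\theta)(w+\frac12\nabla\theta)\cdot\nabla\theta$ obeys the maximum principle, so $c(\theta)=(1+2\theta)^{-1}$. Hence $\nabla\cdot(T^{-3/2}w)=-\bar g\,T^{-3/2}$, and integration over $\Omega$ gives $\bar g=0$. Conversely, a solution of \eqref{semi} obeys the maximum principle and has $\bar g=0$, so it is a zero.
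\end{proof}

In particular, $\nm W_a$ is comparable to $\abs{\theta_w}_{L^\infty}+\cR_a(u_1,T)$ for solutions of \eqref{ghost}. Also, the zeros of $\Phi_{0,U}$ are the pairs $(\bar w,0)$ with
\begin{align}\label{NS2}
\Delta\bar w-\nabla q=\sigma^{-1}\bar w\cdot\nabla\bar w,\qquad\nabla\cdot\bar w=0,\qquad\bar w|_{\p\Omega}=U .
\end{align}
This is \eqref{NS} with all velocities multiplied by $P/k_0$.

\subsection{Comparison of Two Solutions}

\begin{lemma}\label{lem:compare}
Let $0<a<1$.
\begin{enumerate}
\item[(i)] There is $\epsilon_a>0$ such that $\Phi_{\theta_w,0}$ has at most one zero in $E_0$ with $\nm W_a\le\epsilon_a$.
\item[(ii)] Let $W_j,W_j'\in E_0$ be zeros of $\Phi_{\theta_w^j,0}$. Suppose that $W_j$ converges in $E_a$ to a zero $\overline W\in E_0$ of $\Phi_{0,U}$, and that $W_j'$ is bounded in $E_a$. Then a subsequence of $W_j'$ converges in $E_a$ to a zero of $\Phi_{0,U}$ in $E_0$.
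\end{enumerate}
\end{lemma}

\begin{proof}
For $Z=(\tilde w,\tilde\theta)\in E_0^0$, put
\[
\mathcal D(W,Z):=\cN(W+Z)-\cN(W)=c(\theta+\tilde\theta)\,\cQ(2DW+DZ,DZ)+\tilde\theta\,\cQ(DW)\int_0^1c'(\theta+t\tilde\theta)\,\ud t .
\]
We have $|\tilde\theta|\ls d\nm Z_0$ and $d^{1-2a}\ls d^{-a}$. So $\mathcal D$ is continuous from $E_a\times E_0^0$ into the norm $[\cdot]_a$. If $\nm W_a,\nm{W+Z}_a\le M$, then
\begin{align}\label{D}
\abs{\mathcal D(W,Z)}\ls\min\big\{(M+M^2)d^{-a}\nm Z_0,\ M^2d^{-2a}\big\}.
\end{align}
The difference of two zeros satisfies $Z=\cS[\mathcal D(W,Z)]$. Hence $\nm Z_0\ls(M+M^2)\nm Z_0$, which proves (i).

For (ii), fix $b\in(a,1)$. Use the first bound in \eqref{D} where $d<r$ and the second where $d\ge r$. For $Z_j=W_j'-W_j$ and $0<r<1$ this gives
\[
\nm{Z_j}_0\ls(M+M^2)r^{b-a}\nm{Z_j}_0+M^2r^{-2}.
\]
Choosing $r$ small, we see that $Z_j$ is bounded in $E_0$. By \eqref{D} and Lemma \ref{lem:linear}, a subsequence converges in $E_0$. Its limit satisfies $Z=\cS[\mathcal D(\overline W,Z)]$, that is, $\Phi_{0,U}(\overline W+Z)=0$.
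\end{proof}

\section{Construction of Expansion}

In this section we assume \eqref{small} and prove Theorem \ref{thm:main}.

\subsection{Cancellation at Second Order}

Let $W_0=(w_0,\theta_0):=\cE[\theta_w,\beta\nt\theta_w]$. The function $\theta_0$ is harmonic and lies in $W^{4,s}$ for all $s<\infty$. Its $C^\alpha(\overline\Omega)$ norm is $O(\delta)$, so
\begin{align}\label{harmonic}
\abs{\nabla^j\theta_0}\ls\delta\,d^{\,\alpha-j},\qquad j=1,2,3.
\end{align}
Define
\[
\psi:=N\cdot\nabla\theta_0,\qquad w_*:=\beta\big(\nabla\theta_0-\psi N+d\nabla\psi\big)=\beta\nabla(\theta_0+d\psi)-2\beta\psi N .
\]
Then $\abs{w_*}\ls\delta d^{\alpha-1}$, and $w_*=\beta\nt\theta_w$ on $\p\Omega$. Moreover,
\[
\nabla\cdot w_*=\beta(d\Delta\psi-\psi\Delta d),\qquad\Delta w_*-\beta\nabla\Delta(d\psi)=-2\beta\Delta(\psi N).
\]
Since $\Delta\nabla\theta_0=0$, both $\Delta\psi$ and $\Delta(\psi N)$ are $O(\delta d^{\alpha-2})$. Lemma \ref{lem:linear} with $b=1-\alpha$ now gives
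\begin{align}\label{wstar}
\abs{w_0-w_*}\ls\delta .
\end{align}

The source $\cQ_*:=\cQ(w_*,\nabla\theta_0)=(F_*,g_*,h_*)$ is $O(\delta^2d^{2\alpha-2})$. This bound is not integrable, so we need some structure. For functions in the collar, write $I\approx I'$ if $\abs{I-I'}\ls\delta^2d^{2\alpha-1}$. Call $I$ \emph{null} if $I\approx\nabla\cdot R$ for a field $R$ which is $C^1$ up to the boundary, vanishes on $\p\Omega$, and satisfies $\abs R\ls\delta^2d^{2\alpha-1}$.

\begin{lemma}\label{lem:null}
The function $g_*$ is null. So is $\tau\cdot F_*N$, for each fixed smooth field $\tau$ orthogonal to $N$.
\end{lemma}

\begin{proof}
Write $\p_\tau=\tau\cdot\nabla$ and $\p_N=N\cdot\nabla$. In the collar,
\[
\p_N\theta_0=\psi,\qquad w_*\cdot N=\beta d\,\p_N\psi,\qquad w_*\cdot\tau=\beta(\p_\tau\theta_0+d\,\p_\tau\psi).
\]
Thus $\tau\cdot F_*N$ is a linear combination of
\[
I_1=\psi\,\p_\tau\theta_0,\quad I_2=d\,\psi\,\p_\tau\psi,\quad I_3=d\,\p_N\psi\,\p_\tau\theta_0,\quad I_4=d^2\p_N\psi\,\p_\tau\psi .
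\]
The tensor $\Sigma(f)=\nabla f\otimes\nabla f-\frac12\abs{\nabla f}^2\id$ satisfies $\nabla\cdot\Sigma(f)=\Delta f\,\nabla f$. Use this together with \eqref{harmonic}, the bound on $\Delta\psi$, and $\p_N\p_\tau\theta_0=\p_\tau\psi+O(\abs{\nabla\theta_0})$. We find
\begin{align*}
\nabla\cdot\big(d\,\Sigma(\theta_0)\tau\big)&\approx I_1,&\nabla\cdot\big(d\,\psi^2\tau\big)&\approx2I_2,\\
\nabla\cdot\big(d\,\psi\,\p_\tau\theta_0\,N\big)&\approx I_1+I_2+I_3,&\nabla\cdot\big(d^3\Sigma(\psi)\tau\big)&\approx3I_4 .
\end{align*}
In the same way,
\[
w_*\cdot\nabla\theta_0=\beta\big(\abs{\nabla\theta_0}^2-\psi^2+d\nabla\psi\cdot\nabla\theta_0\big)\approx\beta\,\nabla\cdot\big(d\,\psi\nabla\theta_0-2d\,\Sigma(\theta_0)N\big).
\]
All five fields are $O(\delta^2d^{2\alpha-1})$. They are $C^1$ and vanish on $\p\Omega$ because $\theta_0\in C^3(\overline\Omega)$.
\end{proof}

\begin{lemma}\label{lem:second}
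If $\omega\in C^1(\Omega)$ and $\abs\omega+d^{1-\alpha}\abs{\nabla\omega}\le1$, then $\nm{\cS[\omega\cQ_*]}_{1-2\alpha}\ls\delta^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear} we may replace $\cQ_*$ by $\chi_0\cQ_*$. With $\mathbb P=\id-N\otimes N$, decompose
\[
F_*=\mathbb PF_*\mathbb P+(N\cdot F_*N)\,N\otimes N+\mathbb PF_*N\otimes N+N\otimes\mathbb PF_*N .
\]
On $\p\Omega$ we have $\mathbb P\nabla\varphi\,\mathbb P=0$ because $\varphi=0$, and then $N\cdot(\nabla\varphi)N=0$ because $\nabla\cdot\varphi=0$. Also $\zeta=0$ there. The components of $\mathbb PF_*N$ and the function $g_*$ are null. So each expression in \eqref{rep} is a finite sum of integrals $\int\omega IK$ with the following properties: $\abs I\ls\delta^2d^{2\alpha-2}$; $K$ is supported in the collar and satisfies \eqref{kernel}; and either $K|_{\p\Omega}=0$ or $I$ is null.

Let $r=\frac14\operatorname{dist}(x,\p\Omega)$. Take a cutoff $\chi$ equal to $1$ on $B_r(x)$, supported in $B_{2r}(x)$, with $\abs{\nabla\chi}\ls r^{-1}$. Directly, $\int\abs{\chi\omega IK}\ls\delta^2r^{2\alpha-1}$. The kernel $K'=(1-\chi)K$ still satisfies \eqref{kernel}, and it vanishes on $B_r(x)$. If $K|_{\p\Omega}=0$ we apply \eqref{vanish}. If $I$ is null we integrate by parts. In both cases
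\[
\abs{\int_\Omega\omega IK'}\ls\delta^2\int_{\Omega\setminus B_r(x)}\frac{d^{2\alpha-1}}{\abs{x-y}^3}\,\ud y+\delta^2\int_\Omega\frac{d^{3\alpha-2}}{\abs{x-y}^2}\,\ud y\ls\delta^2r^{2\alpha-1}.
\]
The last step is \eqref{integrals}, which applies because $\frac13<\alpha<\frac12$.
\end{proof}

\subsection{Well-Posedness of Ghost-Effect Equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (a) and (b)]\

\step{Contraction Mapping}
On the ball $\nm Z_{1-2\alpha}\le\delta$ of $E^0_{1-2\alpha}$, consider $\mathcal T(Z):=\cS[\cN(W_0+Z)]$. Write $W=W_0+Z=(w,\theta)$. By \eqref{wstar}, $DW=(w_*,\nabla\theta_0)+O(\delta d^{2\alpha-1})$. Therefore
\[
\abs{DW}\ls\delta d^{\alpha-1},\qquad[\cQ(DW)-\cQ_*]_{2-3\alpha}\ls\delta^2 .
\]
We apply Lemma \ref{lem:second} to $c(\theta)\cQ_*$, and Lemma \ref{lem:linear} with $b=2-3\alpha<1$ to the rest of $\cN(W)$. This gives $\nm{\mathcal T(Z)}_{1-2\alpha}\ls\delta^2$.

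For a second point $Z'$ of the ball, write $W'=W_0+Z'$ and $\omega=c(\theta)-c(\theta')$. Then
\[
\cN(W)-\cN(W')=\omega\cQ_*+\omega\big(\cQ(DW)-\cQ_*\big)+c(\theta')\,\cQ(DW+DW',DZ-DZ').
\]
We have $\abs\omega+d^{1-\alpha}\abs{\nabla\omega}\ls\nm{Z-Z'}_{1-2\alpha}$. The same two lemmas give
\[
\nm{\mathcal T(Z)-\mathcal T(Z')}_{1-2\alpha}\ls\delta\nm{Z-Z'}_{1-2\alpha}.
\]
So $\mathcal T$ has a fixed point when $\delta_0$ is small. Since $W_0\in E_0$ and $1-2\alpha<\frac12$, Lemma \ref{lem:zeros} shows that $W$ is a solution. It satisfies \eqref{pointwise}.

\step{Higher-Order Estimates}
Assume that the right side of \eqref{tame} is finite. Then $X:=\nm w_{W^{k-1,s}}+\nm\theta_{W^{k,s}}$ is finite by Lemma \ref{lem:zeros}. Put $\Xi=(\theta,\nabla\Delta^{-1}w)$, where $\Delta^{-1}$ has zero Dirichlet data. Then $DW$ is linear in $\nabla\Xi$, and $\nm\Xi_{W^{k,s}}\ls X$.

By \eqref{pointwise} and Lemma \ref{lem:linear}, $\Xi/\delta$ lies in a fixed compact subset of $C(\overline\Omega)$. So for each $\nu\in(0,1)$ we can split $\Xi=\Xi'+\Xi''$ with $\nm{\Xi'}_{C^k}\le C_\nu\delta$ and $\nm{\Xi''}_{L^\infty}\le\nu\delta$. Apply the Gagliardo-Nirenberg inequality to $\Xi''$. For a sufficiently large $C'_\nu\ge1$ we get
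\[
\nm{\nabla^j\Xi}_{L^{ks/j}}\ls(\nu\delta)^{1-\frac jk}\big(X+C'_\nu\delta\big)^{\frac jk},\qquad1\le j\le k .
\]
By H\"older's inequality, if $j_i\ge1$ and $j_1+\dots+j_l\le k$, then
\begin{align}\label{product}
\big\Vert\,|\nabla^{j_1}\Xi|\cdots|\nabla^{j_l}\Xi|\,\big\Vert_{L^s}\ls(\nu\delta)^{l-1}\big(X+C'_\nu\delta\big).
\end{align}
The derivatives of $\cN(W)$ of order at most $k-2$ are bounded by sums of such products with $l\ge2$. Normalizing $q$ to have mean zero, we obtain
\[
X+\nm q_{W^{k-2,s}}\ls\abs{\theta_w}_{W^{k-1/s,s}}+\nu\big(X+C_\nu'\delta\big).
\]
We fix $\nu$ small and absorb $\nu X$. Since $T_w$ is bounded, both $\delta$ and $\abs{\theta_w}_{W^{k-1/s,s}}$ are controlled by the right side of \eqref{tame}. Lemma \ref{lem:form} and \eqref{product} transfer the bound to $(u_1,\mathfrak p,T)$.

\step{Uniqueness}
Increasing $a$ and $M$, we may assume $a\ge\frac34$. If (b) fails, there are data with $\delta\to0$, the solutions $W_j$ just constructed, and other solutions $W_j'\ne W_j$ bounded in $E_a$. By \eqref{pointwise}, $W_j\to0$ in $E_a$. The energy identity shows that \eqref{NS2} with $U=0$ has only the zero solution. Lemma \ref{lem:compare}(ii) then gives $W_j'\to0$ in $E_a$ along a subsequence. This contradicts Lemma \ref{lem:compare}(i).
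\end{proof}

\subsection{Construction of $f_1$, $f_2$ and $f_1^B$}

We use the formulas of \cite[Sections 2 and 3]{EGMW}. Let $\mu$ be the Maxwellian with parameters $(\rho,0,T)$. Let $\mathcal L$ and $\Gamma$ be the corresponding linearized and quadratic collision operators, and let $\mathscr A=\mathcal L^{-1}[v(\abs v^2-5T)\mu^{1/2}]$. Then
\begin{align}\label{terms}
\begin{split}
f_1&=-\mathscr A\cdot\frac{\nabla T}{2T^2}+\Pi_1,\qquad
f_2=\mathcal L^{-1}\Big[\Gamma[f_1,f_1]-\mu^{-\frac12}v\cdot\nabla\big(\mu^{\frac12}f_1\big)\Big]+\Pi_2,\\
f_1^B&=\big(1-\chi(\varepsilon^{-1}v_\eta)\big)\chi(\varepsilon\eta)\,\mathcal H\cdot\nabla T|_{\p\Omega},\qquad
\Pi_j=\mu^{\frac12}\Big(\frac{\rho_j}\rho+\frac{u_j\cdot v}T+\frac{T_j(\abs v^2-3T)}{2T^2}\Big).
\end{split}
\end{align}
Here $\eta=d/\varepsilon$, $v_\eta=-v\cdot n$, and $\chi$ is a cutoff near $0$. The function $\mathcal H\cdot\nabla T$ is the decaying part of the solution of the Milne problem. It is written in local boundary coordinates $(\iota_1,\iota_2)$ and the associated velocity frame, and it has zero mass flux. The limit of the Milne solution prescribes the boundary value $T_1=\mathsf t(x,T)\cdot\nabla T$.

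We take the following kinetic facts from \cite[Sections 2.3 and 3]{EGMW}; see also \cite{BCN}. The function $\mathsf t$ is smooth. The velocity profiles which multiply the fluid quantities in $f_1$ and $f_2$, and also $\ue^{K_0\eta}\mathcal H$, are smooth functions of $(x,T)$ with values in $L^\infty_{\varrho,\vartheta}$. In these facts $T$ is only a parameter, so they do not involve the size of $\nabla T$.

\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
Extend $\mathsf t$ smoothly in $x$, and set $T_1=\mathsf t\cdot\nabla T$ in $\Omega$. As in \cite{EGMW}, take $\rho_1=-\rho T_1/T$, $\rho_2=0$ and $T_2=\mathfrak p/\rho$. Take for $u_2$ the gradient field of constant divergence whose normal component cancels the mass flux of $\varepsilon^{-1}f_1^B$ at the wall. This flux is an integral over $\abs{v_\eta}\ls\varepsilon$. It therefore has the form $\mathsf y_\varepsilon(x,T)\cdot\nabla T$, with $\mathsf y_\varepsilon$ smooth uniformly in $\varepsilon$. By \eqref{tame} and the estimates for the Neumann problem, $\nm{u_2}_{W^{3,s}}\le C(M_4)M_4$.

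Now $f_1$ is linear in $(u_1,\nabla T)$, and $f_2$ is a polynomial without constant term in $(u_1,\nabla T,\nabla u_1,\nabla^2T,\mathfrak p,u_2)$. The coefficients are smooth in $(x,T)$. Since $W^{2,s}$ and $W^{3,s}$ are algebras, \eqref{tame} and the trace theorem give the bounds for $f_1$ and $f_2$.

The cutoffs in $f_1^B$ do not depend on $\iota_i$, so $\ue^{K_0\eta}\p^r_{\iota_i}f_1^B$ is controlled by $\nm{T-1}_{C^{r+1}}$. We bound this norm by \eqref{tame} with $s=4$, taking $k=4$ if $r\le2$ and $k=5$ if $r=3$.
\end{proof}

\section{Oscillating Wall Temperature}

From now on we assume \eqref{sign}.

\subsection{Cell Problem}

We consider \eqref{semi} in the half-plane $\{(\xi,z):z>0\}$, with $w=(w^\xi,w^z)$. A \emph{profile} is a real finite linear combination of functions $z^k\ue^{ij\xi-lz}$ with $k\in\mathbb N\cup\{0\}$, $j\in\frac1{20}\mathbb Z$ and $l>0$. Let $\av\cdot$ denote the mean in $\xi$, and put $\aav{\cdot}=\int_0^\infty\av\cdot\,\ud z$.

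\begin{lemma}\label{lem:cell}
There are a constant $c_*\ne0$ and profiles $(w_j,\theta_j,q_j)$, $j=1,2,3$, such that $(w_A,\theta_A,q_A):=\sum_{j=1}^3A^j(w_j,\theta_j,q_j)$ satisfies \eqref{semi} up to terms of order $A^4$, and
\begin{align}\label{cellbc}
w_A=\big(\beta\p_\xi\theta_A-c_*A^3,\ 0\big)\quad\text{at }z=0 .
\end{align}
\end{lemma}

\begin{proof}
Let $e_j=\ue^{ij\xi-\abs jz}$. For $p\in\{\frac14,\frac25\}$, to be chosen at the end, put
\[
p'=1-p,\qquad t=pp',\qquad B=\beta/\sigma,\qquad\Theta=2\operatorname{Re}\big(e_p+e_{p'}-ie_{-1}\big).
\]

\step{Construction of Profiles}
At each order we solve a Laplace equation and a Stokes system whose sources are known profiles. In the nonzero Fourier modes we impose $\theta_A=A\Theta+\frac14A^2\Theta^2$ and $w_A=(\beta\p_\xi\theta_A,0)$ at $z=0$. Each mode is a Dirichlet problem for a system of ordinary differential equations with constant coefficients. It has a unique decaying solution, which is an exponential polynomial. In the zero mode we integrate from $z=\infty$ the equations
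\[
\av\theta''=\av h,\qquad\av{w^z}'=\av g,\qquad\av{w^\xi}'=\av{F^{\xi z}},\qquad\av q=\av g-\av{F^{zz}} .
\]
The field $m=(1+2\theta_A)^{-3/4}w_A$ decays and has divergence $O(A^4)$. So $\av{m^z}=O(A^4)$ at $z=0$. There $w_A^z$ is constant in $\xi$ and is a cubic polynomial in $A$, so it vanishes. Also, at $z=0$,
\[
w_A^\xi=\beta\p_\xi\theta_A-c_2A^2-c_3A^3,\qquad\text{where}\quad\aav{F^{\xi z}}=c_2A^2+c_3A^3+O(A^4).
\]
At first order, $\theta_1=\Theta$ and $w_1=(\p_z,-\p_\xi)\Psi_1$ with $\Psi_1=\beta z\Theta_\xi$. Only opposite frequencies contribute to $c_2$. For a single real mode, $\Theta$ is even in $\xi$ after a translation, and then the quadratic part of $F^{\xi z}$ is odd. Hence $c_2=0$. It remains to compute $c_*:=c_3$.

\step{Second-Order Equations}
Let $T=(1+2\theta_A)^{1/2}$ and $S=\frac23(T^{3/2}-1)=\theta_A-\frac14\theta_A^2+\cdots$. Then $T=1+S+O(S^2)$, $w_A=(1+\frac32S)m$, $\Delta S=m\cdot\nabla T+O(A^4)$, and
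\begin{align}\label{Fm}
F=\sigma^{-1}T\,m\otimes m+\tfrac12(m\otimes\nabla S+\nabla S\otimes m)-\gamma T^{-1}\nabla S\otimes\nabla S .
\end{align}
Expand $S=A\Theta+A^2S_2+\cdots$ and $m=(\p_z,-\p_\xi)(A\Psi_1+A^2\Psi_2)+\cdots$. At $z=0$, $S_2$ is constant, $\Psi_2=0$ and $\p_z\Psi_2=-\beta\Theta\Theta_\xi$. Write $\operatorname{curl}w=\p_zw^\xi-\p_\xi w^z$. Since $\Delta\Theta=\Delta^2\Psi_1=0$, we have
\begin{align*}
\Delta\operatorname{curl}(\Theta w_1)&=3\nabla\Theta\cdot\nabla\Delta\Psi_1+2\nabla^2\Theta:\nabla^2\Psi_1,\\
\operatorname{curl}\nabla\cdot(w_1\otimes\nabla\Theta+\nabla\Theta\otimes w_1)&=\nabla\Theta\cdot\nabla\Delta\Psi_1 .
\end{align*}
The heat equation and the curl of the momentum equation therefore give
\begin{align}\label{second}
\Delta S_2=w_1\cdot\nabla\Theta,\qquad
\Delta^2\Psi_2=\sigma^{-1}w_1\cdot\nabla\Delta\Psi_1-4\nabla\Theta\cdot\nabla\Delta\Psi_1-3\nabla^2\Theta:\nabla^2\Psi_1 .
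\end{align}

\step{Reduction to First Order}
Collect the cubic terms of \eqref{Fm} and integrate by parts once. We get $c_3=J_0+J_1+J_2$, where
\begin{align*}
J_0&=\aav{\sigma^{-1}\Theta w_1^\xi w_1^z+\gamma\Theta\Theta_\xi\Theta_z},\\
J_1&=\aav{S_2\big(2\gamma\Theta_{\xi z}-\tfrac12(\p_z^2-\p_\xi^2)\Psi_1\big)}=\aav{S_2\,\Delta Y_1},\\
J_2&=\aav{\Psi_2\big(2\sigma^{-1}\p_\xi\p_z\Psi_1+\Theta_{\xi\xi}\big)}=\aav{\Psi_2\,\Delta^2Y_2},
\end{align*}
with
\[
Y_1=-\tfrac\beta4z^2\Theta_{\xi z}+\big(\gamma-\tfrac\beta4\big)z\Theta_\xi,\qquad Y_2=-\tfrac18z^2\Theta-\tfrac B{12}z^3\Theta_z .
\]
The second expressions for $J_1$ and $J_2$ follow from $\Delta(z^kf)=k(k-1)z^{k-2}f+2kz^{k-1}f_z$, valid for harmonic $f$.

Now apply Green's formula. The boundary term in $J_1$ vanishes because $S_2$ is constant at $z=0$ and $\av{\p_zY_1}=0$. The boundary term in $J_2$ is $\av{\p_z\Psi_2\,\Delta Y_2}=\frac\beta4\av{\Theta^2\Theta_\xi}=0$. The second term of $Y_1$ does not contribute, because $w_1\cdot\nabla(z\Theta_\xi)=0$. Thus
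\[
J_1=-\tfrac\beta4\aav{z^2\Theta_{\xi z}\,w_1\cdot\nabla\Theta},\qquad J_2=\aav{Y_2\,\Delta^2\Psi_2}.
\]
By \eqref{second}, each $J_l$ is now an explicit cubic form in $\Theta$.

\step{Evaluation}
For our values of $p$, the only triples of frequencies with sum zero are $\pm(p,p',-1)$. Hence $J_l=2\operatorname{Im}\hat J_l$, where $\hat J_l$ is the same cubic form evaluated at $e_p+e_{p'}+e_{-1}$. The mode $\Theta=e_j$ has
\[
w_1=\beta\big(ij(1-\abs jz),\,j^2z\big)e_j,\qquad\Delta\Psi_1=-2i\beta j\abs je_j,\qquad Y_2=\big(-\tfrac18z^2+\tfrac B{12}\abs jz^3\big)e_j .
\]
The quadratic terms in \eqref{second} have the following coefficients. Those of $e_{p'}e_{-1}$ are obtained by exchanging $p$ and $p'$.
\[
\begin{array}{l|c|c}
&e_pe_{p'}&e_pe_{-1}\\\hline
\beta^{-1}w_1\cdot\nabla\Theta&-2t&2p\big(1-(1+p)z\big)\\
\beta^{-2}w_1\cdot\nabla\Delta\Psi_1&2it(1-2t)&2it(1+p-2pz)\\
\beta^{-1}\nabla\Theta\cdot\nabla\Delta\Psi_1&0&4it(1+p)\\
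\beta^{-1}\nabla^2\Theta:\nabla^2\Psi_1&0&-4itpz
\end{array}
\]
We have $e_pe_{p'}e_{-1}=\ue^{-2z}$ and $\int_0^\infty z^k\ue^{-2z}\ud z=k!/2^{k+1}$. Below, $j$ and $k$ run over $\{p,p',-1\}$, and $\sum'$ adds to a term its image under $p\leftrightarrow p'$. Then
\begin{align*}
\hat J_0&=\sum_{j\ne k}\Big(\frac{i\beta B}4j(1-\abs j)k^2-\frac{i\gamma}2j\abs k\Big)=it\Big(\frac{\beta B}4(3-2t)-\gamma\Big),\\
\hat J_1&=\frac{it\beta^2}{16}\Big(2-{\sum}'p'(1+3p)\Big)=\frac{it\beta^2}{16}(1-6t),\\
\hat J_2&=\frac{it\beta}{16}\Big(B(B-1)(1-2t)+{\sum}'\big[(B-8)(1+p)(Bp'-1)+(3-B)p(4Bp'-3)\big]\Big)\\
&=\frac{it\beta}{16}\Big(B^2(2-8t)+B(10t-9)+15\Big).
\end{align*}
Adding these, we arrive at
\begin{align}\label{c3}
c_3=\frac t8\Big(\beta\big(2B^2+3B+\beta+15\big)-16\gamma-2\beta B\,(4B+3\sigma-1)\,t\Big).
\end{align}
Under \eqref{sign} the bracket is a nonconstant affine function of $t$. It cannot vanish at both $t=\frac3{16}$ and $t=\frac6{25}$, so one of the two choices of $p$ gives $c_3\ne0$.
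\end{proof}

\subsection{Boundary Corrector}

The next lemma trades a piece of the slip $U$ for an oscillation of the wall temperature.

\begin{lemma}\label{lem:step}
Let $\theta_w$ and $U$ be smooth. Let $\sa,\phi\in C^\infty(\p\Omega)$, with $\nt\phi\ne0$ on the support of $\sa$. There are smooth pairs $W^\ell=(w^\ell,\theta^\ell)$ with the following properties as $\ell\to0$.
\begin{enumerate}
\item[(i)] $\nm{W^\ell}_{3/4}\to0$. For small $\ell$ we have $|\theta^\ell|+\ell|\nt\theta^\ell|\le C_\phi\abs\sa_{L^\infty}\ell^{1/3}$ on $\p\Omega$, where $C_\phi$ does not depend on $\theta_w$, $U$ or $\sa$.
\item[(ii)] Uniformly for $W$ in bounded subsets of $E_{1/4}$ with $\theta|_{\p\Omega}=\theta_w$,
\[
\nm{\Phi_{\theta_w+\theta^\ell,\,U-\sa^3\nt\phi}(W+W^\ell)-\Phi_{\theta_w,U}(W)}_{1/4}\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Extend functions on $\p\Omega$ to the collar as constants along the normals. Put $k=\abs{\nt\phi}$ and $e=\nt\phi/k$. We evaluate the functions of Lemma \ref{lem:cell} at
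\[
A=\ell^{\frac13}(c_*T_w^2)^{-\frac13}\sa,\qquad\xi=\phi/\ell,\qquad z=kd/\ell,
\]
and define
\[
\theta^\ell=\chi_0T_w^2\theta_A,\qquad w^\ell=\chi_0T_w^2\frac k\ell\big(w_A^\xi e+w_A^zN\big),\qquad q^\ell=\chi_0T_w^2\frac{k^2}{\ell^2}q_A .
\]
Let $\cO(\ell^r)$ denote a term bounded by $C\ell^r\ue^{-d/(C\ell)}$. In this proof $C$ may depend on all the data, but not on $\ell$. Then $\theta^\ell=\cO(\ell^{1/3})$ and $DW^\ell=\cO(\ell^{-2/3})$, so $\nm{W^\ell}_{3/4}\le C\ell^{1/12}$. On $\p\Omega$,
\[
\theta^\ell=T_w^2A\Theta+O(\ell^{2/3}),\qquad\ell\nt\theta^\ell=T_w^2A\Theta_\xi\nt\phi+O(\ell^{2/3}).
\]
Since $\frac12<T_w^2<\frac32$, this proves (i).

\step{Equation for the Corrector}
We have $\ell\nabla\xi=ke+O(d)$ and $\ell\nabla z=kN+O(d)$, and powers of $d/\ell$ are absorbed by the exponential decay. Hence $\nabla$ acts on these expressions as $k\ell^{-1}(e\,\p_\xi+N\p_z)$, up to terms smaller by a factor $\ell$. The vectors $e$ and $N$ are orthonormal. Where $\chi_0=1$ we have $1+2(\theta_w+\theta^\ell)=T_w^2(1+2\theta_A)$, and elsewhere all terms are exponentially small.

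Put $H^\ell=(F^\ell,g^\ell,h^\ell):=c(\theta_w+\theta^\ell)\cQ(DW^\ell)$. Lemma \ref{lem:cell} gives
\[
\Delta w^\ell-\nabla q^\ell-\nabla\cdot F^\ell=\cO(\ell^{-\frac53}),\qquad\nabla\cdot w^\ell-g^\ell=\cO(\ell^{-\frac23}),\qquad\Delta\theta^\ell-h^\ell=\cO(\ell^{-\frac23}).
\]
Indeed, in the last two equations the truncation error has size $A^4\ell^{-2}$, and the slow derivatives contribute $A\ell^{-1}$. The first equation has one more derivative. These three errors are $O(\ell^{1/12})$ in the norm $[\cdot]_{3/4}$, the first being counted as $\mathfrak f$.

By \eqref{cellbc}, $w^\ell$ is tangential on $\p\Omega$ and equals $\beta\nt\theta^\ell-\sa^3\nt\phi+O(\ell^{1/3})$ there. Lemma \ref{lem:linear} now yields
\begin{align}\label{corr}
\nm{W^\ell-\cE\big[\theta^\ell,\beta\nt\theta^\ell-\sa^3\nt\phi\big]-\cS[H^\ell]}_{1/4}\to0 .
\end{align}

\step{Interaction with the Background}
For $W$ as in (ii), we have $\abs{DW}\le Cd^{-1/4}$, and $\abs{\theta-\theta_w}\le Cd^{3/4}$ in the collar. The difference $\cN(W+W^\ell)-\cN(W)-H^\ell$ equals
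\[
\big(c(\theta+\theta^\ell)-c(\theta)\big)\cQ(DW)+2c(\theta+\theta^\ell)\cQ(DW,DW^\ell)+\big(c(\theta+\theta^\ell)-c(\theta_w+\theta^\ell)\big)\cQ(DW^\ell).
\]
It is therefore bounded by
\[
d^{-\frac12}\cO(\ell^{\frac13})+d^{-\frac14}\cO(\ell^{-\frac23})+d^{\frac34}\cO(\ell^{-\frac43})\le C\ell^{\frac1{24}}d^{-\frac{23}{24}} .
\]
Lemma \ref{lem:linear} and \eqref{corr} give (ii).
\end{proof}

\begin{lemma}\label{lem:all}
For every smooth tangential $U$ there are smooth pairs $W_j^\sharp$, with temperature traces $\theta_w^j$, such that $\Vert W_j^\sharp\Vert_{3/4}\to0$, $|\theta_w^j|_{C^{1/3}}\to0$, and
\[
\Phi_{\theta_w^j,0}(\,\cdot+W_j^\sharp)\to\Phi_{0,U}\quad\text{in }E^0_{1/4},\text{ uniformly on bounded subsets of }E^0_{1/4}.
\]
\end{lemma}

\begin{proof}
Choose finitely many smooth $\chi_i$, supported in coordinate charts of $\p\Omega$, with $\sum\chi_i^3=1$. In a chart, write $U=\sum_{l=1}^2\big((U_l+C)-C\big)\nt\iota_l$, with $C$ so large that $U_l+C>0$. Taking cube roots expresses $U$ as a finite sum of fields $\sa^3\nt\phi$ of the kind in Lemma \ref{lem:step}. Split each of them into $j$ equal parts, which replaces $\sa$ by $j^{-1/3}\sa$.

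Starting from the data $(0,U)$, remove these parts one at a time by Lemma \ref{lem:step}. Let $W_j^\sharp$ be the sum of the correctors. At each step we apply (ii) to the ball of radius $j$ in $E^0_{1/4}$, translated by the previous correctors. We choose the scales with $\ell_{i+1}\le\frac12\ell_i$, and so small that the wall temperature stays in $\abs{\theta_w}<\frac14$, the errors in (ii) add up to at most $1/j$, and $\Vert W_j^\sharp\Vert_{3/4}\le1/j$.

By (i), $|\theta_w^j|\le C_Uj^{-1/3}$. For boundary points $x,y$ at distance $r$, (i) also gives
\[
\abs{\theta_w^j(x)-\theta_w^j(y)}\le C_U\,j^{-\frac13}\sum_i\min\big\{\ell_i^{\frac13},\,r\ell_i^{-\frac23}\big\}\le C'_U\,j^{-\frac13}r^{\frac13}.\qedhere
\]
\end{proof}

\subsection{Passage to the Limit}

By Lemma \ref{lem:linear}, the maps in Lemma \ref{lem:all} are $C^1$ compact perturbations of the identity on $E^0_{1/4}$. So the Leray-Schauder degree applies to them.

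\begin{lemma}\label{lem:degree}
Let $\mathcal U\subset E^0_{1/4}$ be bounded and open. Suppose that $\Phi_{0,U}\ne0$ on $\p\mathcal U$ and $\deg(\Phi_{0,U},\mathcal U,0)\ne0$. Then for large $j$ there are smooth zeros $W_j$ of $\Phi_{\theta_w^j,0}$, every subsequence of which has a further subsequence converging in $E_{3/4}$ to a zero of $\Phi_{0,U}$ in $\mathcal U$.
\end{lemma}

\begin{proof}
By compactness, $\Phi_{0,U}$ is bounded away from zero on $\p\mathcal U$. By Lemma \ref{lem:all} and homotopy invariance, $\Phi_{\theta_w^j,0}$ has a zero $W_j=Z_j+W_j^\sharp$ with $Z_j\in\mathcal U$ for large $j$. It is smooth by Lemma \ref{lem:zeros}. Since $\Phi_{0,U}(Z_j)\to0$, the sequence $Z_j$ is precompact, and its limit points are zeros in $\mathcal U$. Finally, $W_j^\sharp\to0$ in $E_{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The field $U$ has zero flux through each component of $\p\Omega$. So Leray's a priori estimate and elliptic regularity \cite[Sections IX.4 and IX.5]{Galdi} bound in $L^\infty$ all solutions of \eqref{NS2} with data $tU$, $0\le t\le1$. At $t=0$ the only zero is $0$, where the derivative of $\Phi_{0,0}$ is the identity. Hence
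\begin{align}\label{total}
\deg(\Phi_{0,U},\mathcal B,0)=1\quad\text{for every large ball }\mathcal B .
\end{align}
Lemma \ref{lem:degree} gives the first assertion.

At a zero $(\bar w,0)$, the derivative of $\Phi_{0,U}$ is $I-\mathcal K$ with $\mathcal K$ compact. The temperature component of $\mathcal K(\tilde w,\tilde\theta)$ is $\Delta^{-1}(\bar w\cdot\nabla\tilde\theta)$. This scalar operator has no nonzero real eigenvalue, since $\int_\Omega\tilde\theta\,\bar w\cdot\nabla\tilde\theta=0$. So the generalized eigenvectors of $\mathcal K$ for nonzero real eigenvalues have $\tilde\theta=0$. Their velocities are smooth, solenoidal and zero on $\p\Omega$, and on such fields $\mathcal K$ is given by the Stokes problem
\begin{align}\label{K}
\Delta(\mathcal K\tilde w)-\nabla q=\sigma^{-1}\big(\bar w\cdot\nabla\tilde w+\tilde w\cdot\nabla\bar w\big).
\end{align}
If $\bar w$ is nondegenerate, then $1$ is not an eigenvalue. So $(\bar w,0)$ is an isolated zero of index $\pm1$, and we apply Lemma \ref{lem:degree} to a small ball around it.
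\end{proof}

\begin{remark}
In a ball, a rigid rotation of any speed is nondegenerate by the energy identity. Such a rotation can therefore be approximated with a wall at rest whose temperature is arbitrarily close to $1$ in $C^{1/3}$.
\end{remark}

\section{Sharpness of the Exponent}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (a)]
We may assume $a\ge\frac34$. Fix $M$, a number $b\in(a,1)$, and a smooth tangential field $U_0\not\equiv0$. Suppose that $W$ is a zero of $\Phi_{0,LU_0}$ with $\nm W_a\le M$. As in the proof of Lemma \ref{lem:compare}, for $0<r<1$,
\[
\nm{W-L\,\cE[0,U_0]}_0\ls Mr^{b-a}\nm W_0+M^2r^{-2}.
\]
For small $r$ this first gives $\nm W_0\le2L\nm{\cE[0,U_0]}_0+C_{M,r}$. It then gives
\[
L\nm{\cE[0,U_0]}_a\le C_{U_0}Mr^{b-a}L+C_{M,r}.
\]
Taking $r$ small, we obtain an upper bound for $L$. Fix a larger $L$, so that $\Phi_{0,LU_0}$ has no zero with $\nm W_a\le M$.

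Take the wall temperatures and solutions given by Theorem \ref{thm:limit} for this slip. By Lemma \ref{lem:compare}(ii), for all large $j$ no solution with wall temperature $T_w^j$ has $\nm W_a\le M$. A diagonal choice as $M\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (b)]
Use cylindrical coordinates $(r,\phi,z)$. Let $\Omega$ be generated by the unit disc $D$ centered at $(r,z)=(R,0)$. The Couette flow
\[
\bar w=\sigma L\Big(\frac{R^2}r-\frac r2\Big)e_\phi
\]
solves \eqref{NS2} with a tangential $U$. We show that its index is $-1$ for suitable $L$ and $R$.

\step{Axisymmetric Modes}
Write an axisymmetric solenoidal field vanishing on $\p\Omega$ as $\tilde w=\frac Rr(\Psi_ze_r-\Psi_re_z)+Ve_\phi$, with $(\Psi,V)\in H_0^2(D)\times H_0^1(D)$. For a test field $w'$ of the same type, \eqref{K} reads
\[
\int_\Omega\nabla(\mathcal K\tilde w):\nabla w'=L\int_\Omega\Big(\Big(\frac{2R^2}{r^2}-1\Big)\tilde w^\phi w'^{\,r}+\tilde w^rw'^{\,\phi}\Big).
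\]
Divide by $2\pi R$ and let $R\to\infty$. The bilinear forms on the two sides converge in norm to
\[
\int_D\big(\Delta\Psi\,\Delta\Psi'+\nabla V\cdot\nabla V'\big)\qquad\text{and}\qquad L\int_D\big(V\Psi'_z+\Psi_zV'\big).
\]
So $\mathcal K/L$ converges in norm to a compact self-adjoint operator. Its positive eigenvalues $s_1\ge s_2\ge\cdots$ are the singular values of $\p_z:H^2_0(D)\to H^{-1}(D)$.

Since $\nm{\Psi_z}_{H^{-1}}\le\nm\Psi_{L^2}$, the min-max principle shows that $s_2^{-2}$ is at least the second eigenvalue of the clamped unit disc. This eigenvalue is $(4.61\ldots)^4>447$; see \cite[Section 2.1]{Leissa}.

Next, let $j_1=3.83\ldots$ be the first positive zero of the derivative of the Bessel function $\mathsf J_0$. Take $\Psi=\mathsf J_0(j_1\varsigma)-\mathsf J_0(j_1)$, where $\varsigma$ is the distance to the center of $D$. Then $\Psi\in H_0^2$, and $\Psi_r,\Psi_z$ are Dirichlet eigenfunctions with eigenvalue $j_1^2$. Hence
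\[
\nm{\Delta\Psi}_{L^2}^2=2j_1^2\nm{\Psi_z}_{L^2}^2=2j_1^4\nm{\Psi_z}_{H^{-1}}^2,\qquad\text{so}\quad s_1^{-2}\le2j_1^4<435 .
\]
Thus $s_2<\frac1{21}<s_1$. Fix $R$ large. For $L$ near $21$, the restriction of $\mathcal K$ to axisymmetric fields then has exactly one eigenvalue in $(1,\infty)$, and it is algebraically simple.

\step{Index and Conclusion}
On the full space, $\mathcal K/L$ is compact and independent of $L$. So we can choose $L$ near $21$ such that $1$ is not an eigenvalue of $\mathcal K$. The sum of the generalized eigenspaces for eigenvalues in $(1,\infty)$ is a finite-dimensional real representation of the group of rotations about the axis. Its fixed subspace has dimension one, and every nontrivial irreducible summand has dimension two. Its dimension is therefore odd, and $(\bar w,0)$ has index $-1$.

Let $\mathcal U_1$ be a small ball around $(\bar w,0)$, and let $\mathcal U_2=\mathcal B\setminus\overline{\mathcal U_1}$. By \eqref{total}, the degrees on these sets are $-1$ and $2$. Apply Lemma \ref{lem:degree} to both, with the same wall temperatures $\theta_w^j$. Along a subsequence we obtain two sequences of solutions which converge in $E_{3/4}$ to different limits.
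\end{proof}

\end{document}
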